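\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\up}[1]{{}^*\!#1}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
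\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}

\title{Ergodic automorphisms as obstructions to multiple mixing on compact connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmidt and Ward proved that mixing $\Z^d$-actions by automorphisms of compact connected abelian groups are mixing of all orders. We determine which finitely generated linear groups, and which solvable groups without quasicyclic subgroups, can replace $\Z^d$. They are the groups containing no nonabelian free group, no infinite direct sum of nontrivial cyclic groups, and no group $A\rtimes_\alpha\Z$ with $\alpha$ dual to an ergodic automorphism of a torus or solenoid. The answer includes groups of exponential growth, and it can differ for two lattices in the same Lie group.
\end{abstract}

\section{Introduction}

In this paper acting groups are countable, compact groups are metrizable and automorphisms are continuous. A module for a group $G$ means a left $\Q G$-module.

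\begin{definition}
Sequences $(\ga_{1,n}),\dots,(\ga_{r,n})$ in a group $\Ga$ \emph{diverge} if $\ga_{i,n}^{-1}\ga_{j,n}$ leaves every finite set whenever $i\ne j$. An action of $\Ga$ by automorphisms of a compact group with Haar measure $\omega$ is \emph{mixing on $r$ sets} if
$\omega(\bigcap_i\ga_{i,n}A_i)\to\prod_i\omega(A_i)$
for all diverging sequences and all Borel sets $A_1,\dots,A_r$. It is \emph{mixing} if this holds for $r=2$, and \emph{mixing of all orders} if it holds for every $r$.
\end{definition}

If the compact group $K$ is connected and abelian, these properties can be read off from the module $M=\Q\otimes\widehat K$, and every countable module arises in this way (cf. \cite{Sc}). The action is mixing if and only if every nonzero vector of $M$ has finite stabilizer. It is mixing of all orders if and only if there is no relation
\begin{equation}\label{rel}
\ga_{1,n}m_1+\dots+\ga_{r,n}m_r=0\qquad(n\ge1)
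\end{equation}
with diverging sequences and with $m_1,\dots,m_r\in M$ not all zero. We call a module \emph{mixing} in the first case and \emph{fully mixing} in the second.

Rokhlin \cite{Ro} showed that a mixing automorphism of a compact abelian group is mixing of all orders. Ledrappier \cite{Le} showed that this fails for $\Z^2$-actions on disconnected groups. The connected case was settled in \cite{SW}.

\medskip
\noindent{\bf Schmidt--Ward Theorem:} Every mixing $\Z^d$-action by automorphisms of a compact connected abelian group is mixing of all orders.

\begin{definition}
A group has the \emph{Schmidt--Ward property} if each of its mixing actions by automorphisms of a compact connected group is mixing of all orders.
\end{definition}

Which groups have this property? Miles and Ward \cite{MW} extended the theorem to prime actions of $\Q^d$, and Gorodnik and Spatzier \cite{GS} proved its analogue for $\Z^d$-actions on nilmanifolds. Bhattacharya \cite{Bh} and Bergelson and Gorodnik \cite{BeG} showed that a group of automorphisms of a finite-dimensional connected abelian group cannot be mixing of all orders unless it is virtually abelian. The published positive results that we know of on this question concern abelian acting groups. We begin with three kinds of groups that fail to have the property.

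\begin{example}\label{e1}
(Cf. \cite{Bh,BeG}.) Let $g,h$ freely generate a subgroup of $SL_2(\Z)$ whose nontrivial elements are hyperbolic. The module $\Q^2$ is mixing. If $a$ is the trace of $h$, then $h^2g^nm-hg^n(am)+g^nm=0$ for all $m$. This is a relation \eqref{rel}.
\end{example}

\begin{example}\label{e2}
The positive rationals form a free abelian group of infinite rank, and $\Q$ is a mixing module for it. The identity $(n+1)-n-1=0$ is a relation \eqref{rel} (cf. \cite{MW}).

Next let $\Ga=\bigoplus_n(\gen{a_n}\times\gen{b_n})$, with nontrivial finite cyclic factors. Put $V_n=\Q\gen{a_n}\oplus\Q\gen{b_n}$, where $a_n$ and $b_n$ act by multiplication on their own summand and trivially on the other. No nontrivial element of $\gen{a_n}\times\gen{b_n}$ has $u_n=(1,1)$ as an eigenvector. Hence the restricted tensor product of the pairs $(V_n,u_n)$ is a mixing module. It is killed by every $(1-a_n)(1-b_n)$, so it is not fully mixing.
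\end{example}

\begin{definition}
An \emph{ergodic affine group} is a group $A\rtimes_\alpha\gen t$, where $A\ne0$ is torsion-free abelian of finite rank and no eigenvalue of $\alpha$ on $A\otimes\Q$ is a root of unity. The last condition says that the dual of $\alpha$ is ergodic on $\widehat A$.
\end{definition}

\begin{example}\label{e3}
An ergodic affine group acts on $A$ by affine maps, and only the identity fixes two points. Hence the finitely supported functions $A\to\Q$ with sum zero form a mixing module. Take $a\ne0$, and put $m=\delta_a-\delta_0$ and $a_n=\alpha^na$. Going round the parallelogram $0,\ a,\ a+a_n,\ a_n$ gives
\[
m+(at^n)m-a_nm-t^nm=0 .
\]
The sequences $1$, $at^n$, $a_n$, $t^n$ diverge, so the module is not fully mixing.
\end{example}

We prove that there are no other obstructions in a large class of groups. Suppose that $\Ga$ has no quasicyclic subgroup, and that it is virtually solvable or contains a nonabelian free group. This covers all finitely generated linear groups, and all solvable groups that are torsion-free or residually finite. Then $\Ga$ has the Schmidt--Ward property if and only if it contains none of the groups in these examples (Theorem \ref{main}). Section 6 gives consequences, among them a pair of lattices in one solvable Lie group of which exactly one has the property.

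Part of the proof has a parallel in Raja's paper \cite{Ra} on a different question, the existence of ergodic automorphisms in ergodic $\Z^d$-actions. There a compact group is cut into layers on which a chosen automorphism is ergodic or distal, and a chain condition that the acting group may lack is supplied by the automorphisms commuting with it. We cut $\Ga$ itself in a similar way, under conjugation (Section 3). The distal layers are handled with normal subgroups and the $S$-unit theorem. On an ergodic layer we absorb central elements into the ring of scalars until a dimension count becomes possible, and ergodicity then pushes the terms of a relation apart (Section 4). We also use the classical methods of Clifford and Mackey, half-space submodules as in Bieri and Strebel \cite{BS}, the invariant of Brookes and Groves \cite{BG1}, and a bound on difference sets from \cite{Sw,RZ}.

\section{Mixing actions}

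This section contains some general facts about mixing modules. Fix a nonprincipal ultrafilter on $\mathbb N$ and write $\up X$ for the ultrapower of $X$. For a $\Ga$-module $M$ let
\[
\Phi_M\colon\Ind_\Ga^{\up\Ga}M\to\up M,\qquad \ga\otimes m\mapsto\ga m .
\]

\begin{lemma}\label{basic}
Let $H$ be a subgroup of $\Ga$.
\begin{enumerate}
\item[(i)] $M$ is fully mixing if and only if $\Phi_M$ is injective.
\item[(ii)] If an $H$-module $U$ is mixing, or fully mixing, then so is $\Ind_H^\Ga U$.
\item[(iii)] If all mixing $\Ga$-modules are fully mixing, then the same holds for $H$. The converse holds when $H$ has finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
Diverging sequences define elements of $\up\Ga$ in distinct cosets of $\Ga$. Conversely, from sequences representing such elements one can extract diverging subsequences inside any set of the ultrafilter. This gives (i).

The stabilizer of a nonzero vector of $\Ind_H^\Ga U$ has a subgroup of finite index that fixes one of its nonzero components. This gives the mixing case of (ii). A nonzero element of the kernel of $\Phi_{\Ind U}$ expands to a relation $\sum\delta_ju_j=0$, with $0\ne u_j\in U$ and with $\delta_j\in\up\Ga$ in distinct cosets of $H$. The terms with $\delta_j\in\delta_1\up H$ have sum zero by themselves, so $\Phi_U$ is not injective.

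The first part of (iii) follows from (ii). If $H$ has finite index, then $\up\Ga=(\up H)\Ga$, so the maps $\Phi_M$ for $\Ga$ and for $H$ coincide.
\end{proof}

\begin{lemma}\label{conn}
$\Ga$ has the Schmidt--Ward property if and only if every mixing $\Ga$-module is fully mixing.
\end{lemma}

\begin{proof}
Only sufficiency needs proof. Let $\Ga$ be mixing on a compact connected group $K$. The commutator subgroup $K'$ is topologically generated by the connected almost simple normal Lie subgroups $K_j$ of $K$, and a finite-dimensional representation of $K$ is trivial on all but finitely many $K_j$ \cite[Chapter 9]{HM}. The group $\Ga$ permutes the $K_j$. The stabilizer of $K_j$ fixes the character of the representation of $K$ on the Lie algebra of $K_j$, so it is finite.

It suffices to test mixing on coefficients $f_1,\dots,f_r$ of irreducible representations. If all these representations factor through $K/K'$, the hypothesis applies. Otherwise we may suppose that the first is nontrivial on some $K_j$. For diverging sequences and large $n$, the functions $\ga_{i,n}f_i$ with $i>1$ are invariant under translation by $\ga_{1,n}K_j$, while $\ga_{1,n}f_1$ has mean zero on each coset of this subgroup. So the integral of the product is zero, and so is the integral of $f_1$.
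\end{proof}

A submodule is \emph{essential} if it meets every nonzero submodule. Here and below, ``meets'' means ``has nonzero intersection with''.

\begin{lemma}\label{supp}
\begin{enumerate}
\item[(i)] A nonzero submodule of a direct sum contains a nonzero submodule that embeds in one summand.
\item[(ii)] Let $H$ be normal in $G$ and let $M$ be an $H$-module. Every nonzero submodule of $\Ind_H^GM$ contains a nonzero $H$-submodule that embeds in $M$. If $M'$ is essential in $M$, then $\Ind_H^GM'$ is essential in $\Ind_H^GM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a nonzero vector of minimal support. The submodule it generates projects injectively to every summand in that support. For (ii), apply this to the $H$-module $\bigoplus gM$ and translate the vector so that its support contains $M$. The last assertion holds because a direct sum of essential submodules is essential.
\end{proof}

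For the rest of this section the groups are torsion-free. Thus $M$ is mixing exactly when $g-1$ is injective on $M$ for all $g\ne1$. Call a module \emph{null} if it has no nonzero mixing quotient. A module induced from a null module is null. Put $R_0=0$, let $R_{n+1}$ be generated by $R_n$ and all $y\in M$ with $(g-1)y\in R_n$ for some $g\ne1$, and put $\rad M=\bigcup R_n$. Then $\rad M$ is null and $M/\rad M$ is mixing. Membership of a vector in $\rad M$ is witnessed by finitely many vectors and group elements.

Call $g\ne1$ \emph{persistent} in $G$ if no $G$-module generated by a $g$-fixed vector has a nonzero mixing submodule. Say that $G$ has \emph{property} (E) if all its nontrivial elements are persistent. In that case an essential extension of a mixing module is mixing. Extending maps to injective hulls then shows that a null module has no nonzero mixing subquotient.

\begin{lemma}\label{pers}
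If $g$ is persistent in a subnormal subgroup $G_1$ of $G$, then it is persistent in $G$. In particular, nilpotent groups have property {\rm(E)}.
\end{lemma}

\begin{proof}
We may assume that $G_1$ is normal. Let $ge=e$ and let $W\subset\Q Ge$ be a nonzero mixing submodule. Choose $X_k=\sum_{i\le k}h_i\Q G_1e$ meeting $W$, with $k$ least. After translating we may take $h_k=1$. Then $W\cap X_k$ embeds in $X_k/X_{k-1}$, which is generated over $G_1$ by the image of $e$. This is a contradiction. Finally, $g$ is persistent in $\gen g$, and every subgroup of a nilpotent group is subnormal.
\end{proof}

Let $\chi$ be a homomorphism of $H$ onto $\Z$, with kernel $K$, and let $\chi(\tau)=1$. For a $K$-module $I$ let $I((\tau))$ be the $H$-module of formal series $\sum_{j\ge j_0}\tau^ju_j$ with $u_j\in I$. An $H$-module $M$ is \emph{$\chi$-tame} if each finite subset of $M$ lies in $\Q H\cdot X$ for some finite $X\subset M$ such that, with $L=\sum_{j\ge0}\tau^j\Q K\cdot X$, the $K$-module $L/\tau L$ is null. If $H\subset G$ and $\chi$ extends to $G$, then tameness passes to $\Ind_H^GM$, with the same sets $X$.

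\begin{lemma}\label{tame}
If $I$ is mixing, or fully mixing, then so is $I((\tau))$. Suppose that $K$ has property {\rm(E)}, and that no submodule of $M$ has a nonzero homomorphism to any $I((\tau))$ with $I$ mixing. Then $M$ is $\chi$-tame.
\end{lemma}

\begin{proof}
An element fixing a nonzero series lies in $K$ and fixes its lowest term. The terms of lowest degree in a relation \eqref{rel} give, along a subsequence, a relation in $\Ind_K^HI$. So the first assertion follows from Lemma \ref{basic}.

If some $L/\tau L$ is not null, it has a nonzero map $\varphi$ to a mixing injective $K$-module $I$. Extend $\varphi$ to $\Q H\cdot X/\tau L$. Then $m\mapsto\sum_j\tau^j\varphi(\tau^{-j}m)$ is a nonzero homomorphism $\Q H\cdot X\to I((\tau))$.
\end{proof}

\section{Ergodic and distal parts}

In this section we describe the solvable groups that avoid the examples of Section 1. Rank means torsion-free rank. A subgroup of a group of finite rank is \emph{full} if it has the same rank, and \emph{small} otherwise.

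\begin{definition}
A torsion-free group $G$ is \emph{neat} if it has a nilpotent normal subgroup $N$ of finite rank such that $G/N$ is free abelian of finite rank, and the eigenvalues of $G$ on the rational Lie algebra $\fn$ of $N$ generate a torsion-free subgroup of $\C^\times$. It is \emph{admissible} if, in addition, it contains no ergodic affine group.
\end{definition}

Both properties pass to subgroups. A neat group acts on the composition factors of $\fn\otimes\C$ by characters of $G/N$, its \emph{weights}. The common kernel of the weights is nilpotent, and we always take it as $N$. In particular $N$ contains the center.

Call $t\in G$ \emph{generic} if $\la(t)\ne1$ for every nontrivial weight $\la$. Every full subgroup contains a generic element, since a lattice is not a finite union of subgroups of smaller rank.

A neat group is admissible if and only if the following holds.
\begin{enumerate}
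\item[(A)] There are no $g\in G$ and nonzero $g$-invariant abelian subalgebra $\fa\subset\fn$ such that $g-1$ is invertible on $\fa$.
\end{enumerate}
Indeed, such a pair gives the ergodic affine group $(N\cap\exp\fa)\rtimes\gen g$. Conversely, if $A\rtimes\gen g\subset G$ is ergodic affine, then $[A,g]$ lies in $N$ and has the same rank as $A$. By (A), no weight of an admissible group takes a rational value other than $1$.

\begin{lemma}\label{virt}
Let $\Ga$ be virtually solvable. Suppose that it contains no quasicyclic group, no infinite direct sum of nontrivial cyclic groups and no ergodic affine group. Then it has an admissible subgroup of finite index.
\end{lemma}

\begin{proof}
Every abelian subgroup has finite rank and finite torsion subgroup. By theorems of Kargapolov and Mal'cev (cf. \cite[Chapters 5 and 6]{LR}), a solvable group with this property has a torsion-free subgroup of finite index that is an extension of a nilpotent group of finite rank by a finitely generated free abelian group. The eigenvalues of this subgroup generate a finitely generated group, so a further subgroup of finite index is neat.
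\end{proof}

\begin{lemma}\label{cent}
Let $\Ga$ be neat, with center $C$.
\begin{enumerate}
\item[(i)] An element that centralizes a full subgroup lies in $C$.
\item[(ii)] If $g\in\up\Ga$ and $\Ga\cap g\Ga g^{-1}$ is full in $\Ga$, then $g\in\Ga\,\up C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Such an element $c$ acts trivially on $\fn$, so $c\in N$, and $\log c$ has a finite orbit. The group acts on the span of this orbit through a finite quotient, and hence trivially, by neatness. This proves (i).

For (ii), let $h_1,\dots,h_p$ generate a full subgroup of $\Ga\cap g\Ga g^{-1}$, and let $(g_n)$ represent $g$. The tuple $(g_n^{-1}h_ig_n)_i$ is constant on a set of the ultrafilter. For $n,n'$ in this set, (i) gives $g_ng_{n'}^{-1}\in C$.
\end{proof}

\begin{definition}
A \emph{splitting} of an admissible group $G$ is a pair of normal subgroups $Z\subset E$ of $G$, contained in $N$, with the following properties. The group $Z$ is central in $E$, the group $G/E$ is nilpotent, and $B=E/Z$ is torsion-free abelian. Moreover $G$ acts unipotently on $Z\otimes\Q$, and all its weights on $B\otimes\C$ are nontrivial.
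\end{definition}

Thus a generic element is ergodic on the dual of $B$, and is distal on the duals of the layers above and below $B$.

\begin{proposition}\label{split}
Every admissible group has a splitting in which $Z$ contains the center. In any splitting, if $\fb\ne0$ is a subspace of $B\otimes\Q$ and the preimage of $\fb\cap B$ in $E$ is abelian, then the stabilizer of $\fb$ is small.
\end{proposition}

\begin{proof}
Take $t$ generic and write $\fn=\fn_0\oplus\fn_1$, where $t-1$ is nilpotent on $\fn_0$ and invertible on $\fn_1$. Then $[\fn_0,\fn_1]\subset\fn_1$. Let $\fe$ be the subalgebra generated by $\fn_1$ and the logarithms of central elements. It is an ideal. Every conjugate of $t$ lies in $tN$ and so is unipotent on $\fn/\fe$. Hence $\fe$ is $G$-invariant.

Let $\fz\subset\fz_2$ be the center and second center of $\fe$. By (A), every $t$-invariant abelian subalgebra lies in $\fn_0$. This applies to $\fz$ and to $\fa=\fz_2\cap[\fe,\fe]$. Therefore $[\fa,\fn_1]\subset\fz\cap\fn_1=0$, and so $\fa\subset\fz$. The image of $[\fe,\fe]$ in the nilpotent algebra $\fe/\fz$ is thus an ideal that does not meet the center, so it is zero. It follows that $\fe=\fn_1\oplus\fz$. Since $t$ is generic, the weights on $\fn/\fe$ and on $\fz$ are trivial. Take $E=N\cap\exp\fe$ and $Z=N\cap\exp\fz$.

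If the stabilizer of $\fb$ were full, it would contain a generic element. This element preserves the Lie algebra of the abelian preimage and is not unipotent on it, contrary to (A).
\end{proof}

\begin{lemma}\label{ultra}
Let $(Z,E)$ be a splitting of $\Ga$. Every finite subset of $\Ga\,\up E$ lies in an admissible group $G$, with $\Ga\subset G\subset\Ga\,\up E$, of which $(G\cap\up Z,\ G\cap\up E)$ is a splitting.
\end{lemma}

\begin{proof}
Let $\fz\subset\fe$ be the Lie algebras of $Z$ and $E$. Note that $\up\fn=\fn\otimes\up\Q$. For a finite-dimensional $\Q$-subspace $V\ni1$ of $\up\Q$, let $V^2$ be the span of the products of two of its elements. Then $\fe_V=\fe\otimes V+\fz\otimes V^2$ is a finite-dimensional $\Ga$-invariant subalgebra. The groups $G=\Ga(\up E\cap\exp\fe_V)$ exhaust $\Ga\,\up E$. They are neat, with the same weights as $\Ga$, and the properties of a splitting are inherited.

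Suppose that (A) fails in $G$, and put $p=\dim\fn$. Then there are $g\in\up\Ga$ and $0\ne a\in(g-1)^p(\up\fn)$ with $[g^ia,g^ja]=0$ for $0\le i,j<p$. The same holds for some coordinates $g_n\in\Ga$ and $a_n\in\fn$. The span of the vectors $g_n^ia_n$ then violates (A) in $\Ga$.
\end{proof}

The next lemma is a form of Zalesskii's argument that faithful primes are controlled by the center. An ideal of a group algebra is \emph{faithful} if it contains no $z-1$ with $z\ne1$.

\begin{lemma}\label{zal}
Let $H$ be neat and let $Z$ be an abelian normal subgroup on which $H$ acts unipotently. Let $Z_1$ be the intersection of $Z$ with the center of $H$. Let $M$ be an $H$-module that is a torsion-free $\Q Z_1/\fp_1$-module for a faithful prime $\fp_1$. Suppose that no nonzero submodule of $M$ embeds in a module induced from a small subgroup containing $Z$. Then $\fp_1\Q Z$ is a faithful prime, and $M$ is torsion-free over $\Q Z/\fp_1\Q Z$.
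\end{lemma}

\begin{proof}
Choose normal subgroups $Z_1\subset Z_2\subset\dots\subset Z$ whose factors are torsion-free of rank one and are centralized by $H$. The rings $\Q Z_j/\fp_1\Q Z_j$ are domains in which $Z_j$ embeds. Let $F_j$ be their fraction fields. The lexicographic order on $Z_j/Z_1$ is $H$-invariant, so taking leading terms gives an $H$-equivariant homomorphism $\ell\colon F_j^\times\to F_1^\times Z_j$.

Suppose that $M$ is torsion-free at stage $j$, and let $z\in Z_{j+1}\setminus Z_j$. It suffices to show that $F_j\otimes M$ is torsion-free over $F_j[z^{\pm1}]$. Its torsion submodule is the direct sum of its primary components, and $H$ permutes them. If the torsion submodule is nonzero, it meets $M$. By the hypothesis and Lemma \ref{supp}, some prime ideal $(f)$ then has a full stabilizer.

Take $f$ monic of degree $n\ge1$, with $f(0)\ne0$, and write $\ell(f(0))=cw$ with $c\in F_1^\times$ and $w\in Z_j$. Let $g$ be in the stabilizer and write $gzg^{-1}=uz$ with $u\in Z_j$. Then $g(f)=u^nf$. Comparing constant terms gives $gwg^{-1}=u^nw$, so $g$ commutes with $z^nw^{-1}$. By Lemma \ref{cent} we get $z^nw^{-1}\in Z_1$, a contradiction.
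\end{proof}

\section{Recurrent vectors}

In this section we prove the independence statement used on the ergodic layers. We write $D*G$ for a crossed product of a division ring $D$ with a group $G$, and $\bar g$ for its basis elements. For Ore localization in crossed products, and for their Noetherian property when $G$ is polycyclic, see \cite{Pa}. We first recall three tools. Let $B$ be torsion-free abelian of finite rank $d$.

\medskip
\noindent{\bf Carriers.} Let $y$ be a vector in a $D*B$-module. Take a finitely generated $B'\subset B$ of rank $d$, and put $T=(D*B')y$. Let $\dim y$ be the largest rank of a subgroup of $B'$ over whose crossed product $T$ is not torsion. Brookes and Groves \cite{BG1} attach to $T$ a set $\Delta(T)\subset\Hom(B,\R)$. It is a rational polyhedral cone of dimension $\dim y$ (\cite[Theorem 4.4]{BG1} and \cite[Theorem A]{Wa}; see also \cite{Gu}). It satisfies $\Delta(T)=\Delta(T')\cup\Delta(T/T')$ for submodules $T'$, and it is unchanged by restriction to a subgroup of finite index. Hence it does not depend on $B'$.

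If $\dim y\le m$, let $\cC_m(y)$ be the set of annihilators in $B\otimes\Q$ of the $m$-dimensional pieces of $\Delta(T)$. These \emph{carriers} have codimension $m$, and they have the following properties.
\begin{enumerate}
\item[(B1)] $\cC_m(y)$ is finite, and it is nonempty exactly when $\dim y=m$. It is transported by automorphisms of $D*B$ that permute the homogeneous components.
\item[(B2)] If $y$ lies in the submodule generated by vectors $y_i$ of dimension at most $m$, then $\dim y\le m$ and $\cC_m(y)\subset\bigcup_i\cC_m(y_i)$.
\item[(B3)] If $D$ is a central field and $\fb\in\cC_m(y)$, then $D*B''$ is commutative for some subgroup $B''$ spanning $\fb$. This is due to Brookes; see \cite[Proposition 4.1]{BG2}.
\end{enumerate}

\noindent{\bf Exponents.} Let $Y$ be torsion-free over $D*B$. Order $B$. The least exponent extends to a valuation on the division ring of fractions $\widehat D$ of $D*B$. Choose a $\widehat D$-basis of $\widehat D\otimes Y$, and let $v(y)\in B$ be the least valuation of a coordinate of $y\ne0$. Then $v(\delta\bar by)=b+v(y)$ for $\delta\in D^\times$, and a sum of nonzero vectors with distinct values is nonzero. So vectors with values in distinct cosets of a subgroup $B_0$ are independent over $D*B_0$. A $D$-subspace of a finite-dimensional $\widehat D$-space on which $v$ takes finitely many values is finite-dimensional.

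\medskip
\noindent{\bf Counting.} We use two estimates.
\begin{enumerate}
\item[(C1)] If a nonzero element of $D*\Z^e$ kills $y$, then the translates of $y$ over a box of side $n$ span a space of dimension $O(n^{e-1})$. Indeed, the translates of that element are independent relations.
\item[(C2)] If $\Lambda\subset\C^\times$ is finitely generated and $\epsilon>0$, then $|(L-L)\cap\Lambda|=O(|L|^{1+\epsilon})$ for finite sets $L\subset\C$. This consequence of the $S$-unit theorem is in \cite[Section 2]{RZ}; see also \cite{Sw}.
\end{enumerate}

Now let a group $\cG$ act on $\C$ by affine maps $\beta\mapsto\la(g)\beta+\xi(g)$, with kernel $P$ and stabilizers $\cG_\beta$. Assume that $\la(\cG)$ is torsion-free and contains no rational number other than $1$. Assume also that $\cG$ has a normal subgroup $B$ of finite rank, acting faithfully by translations, such that $\cG/B$ is finitely generated and nilpotent. We regard $B$ as a subgroup of $\C$.

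\begin{definition}
A nonzero vector $y$ in a $D*\cG$-module is \emph{recurrent at $\beta$} if there is no nonzero $D*P$-submodule $U\subset(D*P)y$ for which the sum $\sum_{g\in\cG_\beta/P}\bar gU$ is direct.
\end{definition}

\begin{proposition}\label{rec}
Let $Y$ be a $D*\cG$-module that is torsion-free over $D*B$. If $y_1,\dots,y_s\in Y$ are recurrent at distinct points $\beta_1,\dots,\beta_s$, then $y_1+\dots+y_s\ne0$.
\end{proposition}

\begin{proof}
Since $P\cap B=1$, the group $P$ centralizes $B$ and has a finite series with cyclic factors that are central in $\cG$. We use induction on the length of such a series. Suppose that the sum is zero, with $s$ as small as possible for $Y$. Then $s\ge2$. Nonzero $D*P$-multiples of a recurrent vector are recurrent. So for $a\in D*P$, the vectors $ay_i$ are either all zero or all nonzero.

\emph{Case 1: $P=1$.} Each $\cG_{\beta_i}$ embeds in $\la(\cG)$, and $y_i$ is killed by a nonzero element of $D*\cG_{\beta_i}$. In particular $\cG_{\beta_i}$ contains an element $g$ with $\mu=\la(g)\ne1$. For $h\in\cG$, the commutator of $h$ and $g$ is the translation by $\pm(\mu-1)(h\beta_i-\beta_i)$. Taking further commutators with $g$, we get $(\mu-1)^k(h\beta_i-\beta_i)\in B$ for some $k$ independent of $h$. The group $B/(\mu-1)^kB$ is finite, because $B$ has finite rank and $\mu$ is algebraic if $B\ne0$. Hence $B\cG_{\beta_i}$ has finite index in $\cG$.

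Put $\Lambda=\la(\bigcap_iB\cG_{\beta_i})$. It is free abelian of some rank $e\ge1$. For $\mu\in\Lambda$, let $g_i(\mu)\in\cG_{\beta_i}$ be the element with multiplier $\mu$. Then
\[
g_1(\mu)=b_i(\mu)\,g_i(\mu),\qquad b_i(\mu)=(\mu-1)(\beta_i-\beta_1)\in B .
\]
Apply $\bar g_1(\mu)$ to the relation. Two of the resulting terms have the same value under $v$. So for some $i\ne j$,
\[
v(\bar g_i(\mu)y_i)-v(\bar g_j(\mu)y_j)=(\mu-1)(\beta_j-\beta_i).
\]
Let $\mu$ run over a box of side $n$ in $\Lambda$. By (C1), the values $v(\bar g_i(\mu)y_i)$ form a set $L_0$ of size $O(n^{e-1})$. A single pair $(i,j)$ occurs for at least $n^e/s^2$ values of $\mu$. Put $L_1=(\beta_j-\beta_i)^{-1}L_0$ and $L=L_1\cup(L_1+1)$. All these $\mu$ lie in $L-L$, while $|L|=O(n^{e-1})$. This contradicts (C2).

\smallskip
For the inductive step, let $\gen c$ be the first term of the series of $P$, and put $A=D*\gen c$. Call $y$ \emph{$A$-finite} if $\dim_DAy<\infty$.

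\emph{Case 2: $(D*P)y_1$ contains a nonzero $A$-finite vector.} After multiplying the relation by an element of $D*P$, we may assume that the tuple $(y_1,\dots,y_s)$ generates a simple $A$-module $S$, of finite dimension over $D$. Let $\cG'$ be the stabilizer in $\cG$ of the isomorphism class of $S$. Put $P'=P\cap\cG'$ and $B'=B\cap\cG'$.

We apply Clifford theory. For $g\in\cG'$ choose a bijection $\theta_g$ of $S$ that is semilinear for conjugation by $\bar g$. The maps $f\mapsto\bar gf\theta_g^{-1}$ make $Y'=\Hom_A(S,Y)$ a module over a crossed product $D'*(\cG'/\gen c)$, where $D'=\mathrm{End}_A(S)^{\mathrm{op}}$. The $D'$-subspaces of $Y'$ correspond equivariantly to the $A$-submodules of the sum of all copies of $S$ in $Y$. The coordinate maps $f_i\in Y'$ are nonzero and have sum zero.

The module $Y'$ is torsion-free over $D'*B'$. Otherwise, by (C1), the translates of some nonzero $f(S)$ over boxes of side $n$ in a subgroup $\Z^e\subset B'$ would span a space of $D$-dimension $O(n^{e-1})$. But the translates of a single nonzero vector of $Y$ are independent.

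Each $f_i$ is recurrent at $\beta_i$. Suppose instead that a nonzero $D*P'$-submodule $U'\subset(D*P')y_i$ has independent translates over $\cG'_{\beta_i}/P'$. Its translates over $\cG_{\beta_i}/P'$ are then independent, because different cosets of $\cG'_{\beta_i}$ give different isotypic components. So $U=(D*P)U'$ contradicts the recurrence of $y_i$.

The induction hypothesis now applies to $Y'$ and gives a contradiction.

\emph{Case 3: no $(D*P)y_i$ contains a nonzero $A$-finite vector.} Then $c$ has infinite order. Let $D'$ be the division ring of fractions of $A$, and put $Y'=D'\otimes_AY$. This is a module over $D'*(\cG/\gen c)$. Each $(D*P)y_i$ embeds in $Y'$. Let $U_i$ be its $D'$-span, and let $Y'_0$ be the $D'*B$-torsion submodule of $Y'$. Every nonzero $D'$-subspace of $U_i$ meets $(D*P)y_i$. Hence $y_i$ is recurrent in $Y'$, and it remains recurrent in $Y'/Y'_0$ provided that $U_i\cap Y'_0=0$. By induction it suffices to prove this last equality.

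Let $d$ be the rank of $B$. We claim that every nonzero vector of $Y'_0$ has dimension exactly $d-1$ over $D'*B$. Suppose that the image of $y\in Y$ has dimension less than $d-1$. For each subgroup $B_0\subset B$ of corank one, $y$ is then killed by a nonzero element of $D*(B_0\times\gen c)$. So $Ay$ lies in a $D*B_0$-module of finite rank. Consequently $Ay$ spans a finite-dimensional $\widehat D$-space, and its values under $v$ lie in finitely many cosets of $B_0$. Choose $d$ such subgroups with trivial intersection. It follows that $v$ takes finitely many values on $Ay$. Thus $y$ is $A$-finite, and its image in $Y'$ is zero. This proves the claim.

So each nonzero $u\in Y'_0$ has a finite nonempty set $\cC(u)=\cC_{d-1}(u)$ of carriers, which are lines in $B\otimes\Q$. Suppose that $U_i\cap Y'_0\ne0$. Choose $u\ne0$ in it with $\cC(u)$ minimal, and let $U$ be the $D'*(P/\gen c)$-submodule generated by $u$. Since $P$ centralizes $B$, (B1) and (B2) show that every nonzero vector of $U$ has exactly the carriers $\cC(u)$.

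The group $\la(\cG)$ acts freely on rational lines. Order this group, and choose $\fb\in\cC(u)$ such that $\mu\fb\notin\cC(u)$ for all $\mu>1$. Consider a sum $\sum_j\bar g_ju_j$ with $0\ne u_j\in U$ and $\la(g_1)>\la(g_2)>\cdots$. The line $\la(g_1)\fb$ is a carrier of the first term and of no other. By (B2) the sum is nonzero. Hence the translates of $U$ over $\cG_{\beta_i}/P$ are independent, contrary to recurrence.
\end{proof}

\section{The Schmidt--Ward Theorem}

We can now determine the groups for which the theorem holds.

\begin{theorem}\label{main}
Let $\Ga$ be a countably infinite group with no quasicyclic subgroup. Suppose that $\Ga$ is virtually solvable or contains a nonabelian free group. Then the following are equivalent:
\begin{enumerate}
\item[(1)] every mixing action of $\Ga$ by automorphisms of a compact connected group is mixing of all orders;
\item[(2)] $\Ga$ contains no nonabelian free group, no infinite direct sum of nontrivial cyclic groups and no ergodic affine group.
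\end{enumerate}
\end{theorem}

The proof uses two propositions. The first says that the ergodic layer behaves, for suitable modules, even better than a normal subgroup does in Lemma \ref{supp}.

\begin{proposition}\label{meet}
Let $(Z,E)$ be a splitting of an admissible group $G$. Let $H$ be a subgroup such that $Z\subset H$, $HE=G$ and $E/(E\cap H)$ is torsion-free. Let $M$ be an $H$-module with the following properties.
\begin{enumerate}
\item[(a)] $M$ is a torsion-free $\Q Z/\fp$-module for a $G$-invariant faithful prime $\fp$.
\item[(b)] No nonzero submodule of $M$ embeds in a module induced from a small subgroup of $H$ containing $E\cap H$.
\item[(c)] For every homomorphism $\chi$ of $G$ onto $\Z$ vanishing on $E$, the module $M$ is $\chi$-tame and is mixing for $H\cap\ker\chi$, and all subgroups of $\ker\chi$ have property {\rm(E)}.
\end{enumerate}
Then every nonzero submodule of $\Ind_H^GM$ meets $M$.
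\end{proposition}

\begin{proof}
Refine $E\cap H\subset E$ to a series of normal subgroups $E_i$ of $G$ with torsion-free, rationally irreducible factors. Conditions (a) and (c) pass to the modules $\Ind_H^{HE_i}M$. So does (b), once we know that every nonzero submodule of such a module meets $M$. We may therefore assume that $\bar B=E/(E\cap H)$ is rationally irreducible. Then $\bar B$ embeds in $\C$ in such a way that $G$ acts on it by a nontrivial weight $\la$.

Suppose that $W\ne0$ is a submodule with $W\cap M=0$. Let $F$ be the fraction field of $\Q Z/\fp$, and put $T=F\otimes_{\Q Z}(\Ind_H^GM/W)$. By (a), $M$ embeds in $T$. The $G$-module $T$ is also a module over $F*B$, where $B=E/Z$ has rank $d$ and $F$ is central.

\emph{Step 1: $M$ does not meet the $F*B$-torsion submodule of $T$.} Let $T_m$ be the submodule of vectors of dimension at most $m$, with $T_{-1}=0$. Suppose that $M$ meets $T_m$ for some $m<d$, and take $m$ least. Then $M\cap T_m$ embeds in $\bar T=T_m/T_{m-1}$, whose nonzero vectors all have dimension $m$. For each carrier $\fb$ occurring in $\bar T$, put
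\[
\bar T(\fb)=\{y\in\bar T:\fb\notin\cC_m(y)\}.
\]
By (B1) and (B2), $\bar T$ embeds in $\bigoplus_\fb\bar T/\bar T(\fb)$. The group $G$ permutes the summands, and $E$ preserves each of them.

The commutator map $B\times B\to Z$ is bilinear, and $Z$ is torsion-free and embeds in $F^\times$. So by (B3), the preimage of $\fb\cap B$ in $E$ is abelian. Also $\fb\ne0$, since $m<d$. By Proposition \ref{split} the stabilizer of $\fb$ is small. Since $G=HE$, the direct sum is a sum of $H$-modules induced from small subgroups containing $E\cap H$. By Lemma \ref{supp} this contradicts (b).

\smallskip
Hence $M$ embeds in the localization $Y$ of $T$ at the nonzero elements of $F*B$. A nonzero vector of $W$ gives a relation
\begin{equation}\label{shape}
e_1m_1+\dots+e_sm_s=0\quad\text{in }Y,
\end{equation}
where $0\ne m_i\in M$ and the $e_i\in E$ have distinct images $\beta_i\in\bar B$. Let $D$ be the division ring of fractions of $F*((E\cap H)/Z)$.

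\emph{Step 2: passage to a finitely generated quotient.} Choose a homomorphism $\chi$ of $G$ onto $\Z$ that factors through $\la$, and choose $\tau\in H$ with $\chi(\tau)=1$. Take a finite set $X$ as in the definition of tameness, with all $m_i\in\Q H\cdot X$.

Membership in the radical has finite witnesses. So there is a subgroup $H_0\subset H$, containing $\tau$ and $E\cap H$, such that $Q=H_0/(E\cap H)$ is finitely generated, all $m_i$ lie in $\Q H_0\cdot X$, and the $K$-module $L/\tau L$ is null, where now
\[
K=H_0\cap\ker\chi,\qquad L=\sum_{j\ge0}\tau^j\Q K\cdot X .
\]
The group $\cG=H_0E/(E\cap H)=\bar B\rtimes Q$ acts on $\C$ as in Section 4, with $\cG_0=Q$ and $P=Q\cap\ker\la$. Moreover $Y$ is a $D*\cG$-module that is torsion-free over $D*\bar B$.

\emph{Step 3: each $m_i$ is recurrent at $0$.} Put $V=(D*Q)X$ and $\bar K=K/(E\cap H)$. If some $m_i$ is not recurrent, a nonzero $D*P$-submodule of $V$ has independent translates over $Q/P$. The sum $U$ of its $\bar K$-translates is then a nonzero $D*\bar K$-module for which $U^\sharp=\sum_j\tau^jU$ is direct.

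Let $I$ be the injective hull of $U$ over $D*\bar K$. Clearing denominators shows that $I$ is an essential extension of $U\cap M$ as a $\Q K$-module. By (c), $I$ is mixing.

The module $V_+=DL$ is finitely generated over the Noetherian skew polynomial ring $(D*\bar K)[\tau]$. Hence $U^\sharp\cap V_+$ is finitely generated, and it lies in $\bigoplus_{j>-n}\tau^jU$ for some $n$. The projection $U^\sharp\to U$ therefore vanishes on $U^\sharp\cap\tau^nV_+$. It extends to a nonzero $D*\bar K$-map $\varphi\colon V\to I$ that vanishes on $\tau^nV_+$. Since $V=\bigcup_j\tau^jV_+$, there is a $j$ such that $\varphi$ vanishes on $\tau^{j+1}L$ but not on $\tau^jL$. This is impossible, because $L/\tau L$ is null.

\smallskip
By conjugation, $e_im_i$ is recurrent at $\beta_i$. So \eqref{shape} contradicts Proposition \ref{rec}.
\end{proof}

\begin{proposition}\label{hull}
Every admissible group has property {\rm(E)}.
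\end{proposition}

\begin{proof}
By Lemma \ref{pers}, the nontrivial elements of $N$ are persistent. Let $g\notin N$, and let $(Z,E)$ be a splitting of the normal subgroup $N\gen g$. Then $E\gen g$ is subnormal, so we may assume that $G=E\gen g$. Put $H=Z\gen g$. This group is nilpotent.

Suppose that $X=\Q Ge$, where $ge=e$, and that $W\subset X$ is a nonzero mixing submodule. After factoring out a submodule that is maximal among those not meeting $W$, we may assume that $W$ is essential. The nontrivial elements of $Z$ are persistent, so $X$ is mixing for $Z$. The $H$-module $V=\Q He$ is null, so by Lemma \ref{pers} it has no nonzero mixing subquotient. We shall show that $W$ meets $V$, which is a contradiction.

Let $Z_1$ be the centralizer of $g$ in $Z$. It is central in $G$. Let $Z_0$ be a finitely generated full subgroup of $Z_1$. Choose $\fp_0$ maximal among the annihilators in $\Q Z_0$ of nonzero vectors of $V$. It is prime, and the $H$-submodule $V'\subset V$ killed by $\fp_0$ is torsion-free over $\Q Z_0/\fp_0$. The preimage $W'$ of $W$ under the natural map $\Ind_H^GV'\to X$ is nonzero, since $W$ is essential.

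The ring $\mathrm{Frac}(\Q Z_0/\fp_0)\otimes_{\Q Z_0}\Q Z_1$ is a directed union of finite products of fields. So its localizations at maximal ideals are fields. Hence there is a prime $\fm$ of $\Q Z_1$ such that $W'_\fm\ne0$ and $M=V'_\fm$ is a vector space over the residue field of $\fm$. As a direct limit of copies of $V'$, the module $M$ is mixing for $Z$ and has no nonzero mixing $H$-subquotient.

We check the hypotheses of Proposition \ref{meet}. The only small subgroup of $H$ containing $Z$ is $Z$ itself. A submodule of $M$ that embeds in a module induced from $Z$ is mixing for $H$, and so is zero. This gives (b). Lemma \ref{zal} then gives (a). Since $\ker\chi=E$ is nilpotent, Lemmas \ref{pers} and \ref{tame} give (c).

Therefore $W'_\fm$ meets $V'_\fm$. So $W'$ meets $V'$, and $W$ meets $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(2) follows from Examples \ref{e1}--\ref{e3} and Lemmas \ref{basic} and \ref{conn}. For the converse, by these lemmas and Lemma \ref{virt}, it suffices to prove that every mixing module for an admissible group $\Ga$ is fully mixing. We use induction on the rank of $\Ga$, the case of rank zero being trivial.

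Let $C$ be the center of $\Ga$, and let $(Z,E)$ be a splitting with $C\subset Z$. Refine $C\subset Z$ and $E\subset\Ga$ to series whose factors are central in $\Ga$. Multiplying their ultrapowers by $\Ga$ gives a chain
\[
\Ga=\Ga_0\subset\Ga_1=\Ga\,\up C\subset\dots\subset\Ga_k=\Ga\,\up Z\subset\Ga_{k+1}=\Ga\,\up E\subset\dots\subset\Ga_l=\up\Ga ,
\]
in which $\Ga_j$ is normal in $\Ga_{j+1}$ for all $j\ne k$. For a module $M$ write $M_j=\Ind_\Ga^{\Ga_j}M$.

\emph{Step 1: a minimal counterexample.} Suppose that a mixing module $M$ has a relation \eqref{rel}. We may assume that the $m_i$ generate $M$. By Zorn's Lemma there is a submodule that is maximal among the proper submodules with mixing quotient. The relation survives in the quotient. So we may assume that $M/M'$ is null for every nonzero submodule $M'$.

By Proposition \ref{hull}, no such $M/M'$ has a nonzero mixing subquotient. Hence every nonzero homomorphism from a submodule of $M$ to a mixing module is injective. In particular, each element of $\Q C$ is zero or injective on $M$. So $M$ is torsion-free over $\Q C/\fp_1$ for a faithful prime $\fp_1$.

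\emph{Step 2: no nonzero submodule $M'$ is fully mixing.} Let $G$ be as in Lemma \ref{ultra}. The module $\Ind_\Ga^GM$ is mixing and $\Ind_\Ga^G(M/M')$ is null. By Proposition \ref{hull} for $G$, every nonzero submodule of $\Ind_\Ga^GM$ meets $\Ind_\Ga^GM'$. Thus $M'_{k+1}$ is essential in $M_{k+1}$. By Lemma \ref{supp}, $M'_l$ is essential in $M_l$. So $M'_l$ meets the nonzero kernel of $\Phi_M$.

\emph{Step 3: consequences of the induction hypothesis.} We claim that
\begin{equation}\label{prim}
\text{no nonzero submodule of $M$ embeds in a module $\Ind_H^\Ga U$ with $H$ small.}
\end{equation}
Such a submodule does not meet the null module $\Ind_H^\Ga\rad U$. So it embeds in $\Ind_H^\Ga(U/\rad U)$, which is fully mixing by induction and Lemma \ref{basic}. This contradicts Step 2.

Next let $\chi$ map $\Ga$ onto $\Z$, and let $I$ be a mixing module for $\ker\chi$. By induction and Lemma \ref{tame}, $I((\tau))$ is fully mixing. By Steps 1 and 2, no submodule of $M$ has a nonzero map to it. Hence $M$ is $\chi$-tame. Finally, Lemma \ref{zal} and \eqref{prim} show that $M$ is torsion-free over $\Q Z/\fp_1\Q Z$.

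\emph{Step 4: every nonzero submodule of $M_{k+1}$ meets $M_k$.} Let $G$ be as in Lemma \ref{ultra}, with splitting $(Z_G,E_G)$, and put $H=\Ga Z_G$. The groups $Z_G/Z$ and $E_G/(E_G\cap H)$ are torsion-free, because $\up A/A$ is torsion-free for every torsion-free abelian group $A$. It suffices to check that $\Ind_\Ga^HM$ satisfies the hypotheses of Proposition \ref{meet}.

Condition (a) holds with $\fp=\fp_1\Q Z_G$. Condition (c) follows from Step 3, Lemma \ref{basic} and Proposition \ref{hull}. For (b), note that $\Ga$ is subnormal in $H$. By Lemma \ref{supp}, each nonzero submodule of $\Ind_\Ga^HM$ contains a nonzero $\Ga$-submodule that embeds in $M$. A module induced from a small subgroup of $H$ containing $E_G\cap H$ restricts to a $\Ga$-module induced from a small subgroup of $\Ga$. So (b) follows from \eqref{prim}.

\smallskip
Combining Step 4 with Lemma \ref{supp}, we find that for every $j$,
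\begin{equation}\label{down}
\begin{gathered}
\text{each nonzero $\Ga_j$-submodule of $M_j$ contains}\\
\text{a nonzero $\Ga$-submodule that embeds in $M$.}
\end{gathered}
\end{equation}

\emph{Step 5: $\Phi_M$ is injective on each $M_j$.} We use the $S$-unit theorem in the following form \cite{ESS}. In a field of characteristic zero, an equation $a_1x_1+\dots+a_rx_r=0$ with fixed nonzero $a_i$ has, up to a common factor, only finitely many solutions without a vanishing proper subsum in a given multiplicative group of finite rank.

The group $C$ embeds in the fraction field $F$ of $\Q C/\fp_1$, and $M$ embeds in an $F$-vector space. Applying a linear functional to a relation \eqref{rel} with all $\ga_{i,n}\in C$ would contradict this theorem. So $\Phi_M$ is injective on $M_1$.

Suppose that it is injective on $M_j$, where $j\ge1$. If $j=k$, then Step 4 shows that it is injective on $M_{j+1}$. Let $j\ne k$, and suppose that the kernel meets $M_{j+1}=\bigoplus_ssM_j$. Take a nonzero vector of minimal support in this intersection. Its support has at least two elements. After translating, we may assume that it includes $M_j$ and some $sM_j$ with $s\notin\Ga_j$. The $\Ga_j$-module generated by this vector embeds in both of them. By \eqref{down}, a nonzero submodule of $M$ therefore embeds in the $\Ga$-module
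\[
sM_j=\bigoplus_{\Ga g\Ga\subset s\Ga_j}\Ind_{\Ga\cap g\Ga g^{-1}}^\Ga\,gM .
\]
None of these $g$ lies in $\Ga_1$. By Lemma \ref{cent}, all the subgroups $\Ga\cap g\Ga g^{-1}$ are small. By Lemma \ref{supp} this contradicts \eqref{prim}.

Thus $\Phi_M$ is injective, contrary to the choice of $M$.
\end{proof}

\begin{corollary}\label{lin}
Conditions {\rm(1)} and {\rm(2)} of Theorem \ref{main} are equivalent for every infinite finitely generated linear group, over any field. An infinite virtually polycyclic group has the Schmidt--Ward property if and only if it has no subgroup $\Z^d\rtimes_\alpha\Z$ with $d\ge1$ and $\alpha$ ergodic on the dual torus.
\end{corollary}

\begin{proof}
Finitely generated linear groups are residually finite by Mal'cev's theorem, so they have no quasicyclic subgroup. They are virtually solvable or contain a nonabelian free group \cite{Ti}. In a virtually polycyclic group all subgroups are finitely generated and virtually solvable.
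\end{proof}

\section{Some solvable groups}

\subsection{Nilpotent and metabelian groups}

For these groups the criterion takes a simpler form. Part (1) below contains the Schmidt--Ward Theorem, and it covers all mixing actions of $\Q^d$ on compact connected groups, including the prime actions of \cite{MW}.

\begin{theorem}
\begin{enumerate}
\item[(1)] A countable torsion-free nilpotent group has the Schmidt--Ward property if and only if it has finite rank.
\item[(2)] A finitely generated metabelian group has the Schmidt--Ward property if and only if it is virtually nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
Finite groups have the property trivially. Torsion-free nilpotent groups of finite rank and finitely generated virtually nilpotent groups satisfy condition (2) of Theorem \ref{main}.

Conversely, the groups in the statement have no quasicyclic subgroups; in (2) this is because they are residually finite, by a theorem of P.~Hall. So a group with the property has an admissible subgroup $G$ of finite index. This proves (1). If $G$ is metabelian, the space $\fn_1$ in the proof of Proposition \ref{split} lies in the Lie algebra of the abelian group $[G,G]$. By (A) it is zero. Hence all weights are trivial and $G=N$.
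\end{proof}

\subsection{Lattices in a solvable Lie group}

Beyond the metabelian case the property depends on arithmetic. Let $\mathcal O=\Z[\sqrt2]$, with conjugation $u\mapsto\bar u$ and norm $\mathrm N$, and put $\omega(u,u')=(u\bar u'-\bar uu')/2\sqrt2$. For a positive integer $a$ let $\Omega_a=\omega\oplus a\omega$, an alternating form on $\mathcal O^2$. Let $E_a$ be $\mathcal O^2\times\Z$ with the product
\[
(b,z)(b',z')=(b+b',\ z+z'+\Omega_a(b,b')).
\]
The unit $\varepsilon=3+2\sqrt2$ has norm one, so $t(b,z)=(\varepsilon b,z)$ defines an automorphism of $E_a$. Put $\Ga_a=E_a\rtimes\gen t$. These groups are polycyclic and have exponential growth. Scaling the second copy of $\mathcal O\otimes\R$ by $\sqrt a$ shows that they are all cocompact lattices in the same Lie group, an extension of the five-dimensional Heisenberg group by $\R$.

\begin{theorem}
The group $\Ga_a$ has the Schmidt--Ward property if and only if $-a$ is not a norm from $\Q(\sqrt2)$. In particular, $\Ga_3$ has the property and $\Ga_1$ does not.
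\end{theorem}

\begin{proof}
On the $\Q(\sqrt2)$-line through $(x,y)$, the form $\Omega_a$ equals $(\mathrm N(x)+a\mathrm N(y))\omega$. So there is an isotropic line exactly when $-a$ is a norm. The integral points of such a line form an abelian subgroup of $E_a$, which generates an ergodic affine group together with $t$.

Conversely, let $A\rtimes\gen g\subset\Ga_a$ be ergodic affine. Replacing $A$ by $[A,g]$, we may assume that $A\subset E_a$. Then $g\in t^kE_a$ with $k\ne0$, and $A$ has trivial intersection with the center. The image of $A$ in $\mathcal O^2$ is nonzero, isotropic and invariant under $\varepsilon^k$. So its rational span contains an isotropic $\Q(\sqrt2)$-line. Now apply Corollary \ref{lin}.

Finally, $-1=\mathrm N(1+\sqrt2)$, while $-3$ is not a norm because $3$ is inert.
\end{proof}

\begin{remark}
The Schmidt--Ward property is therefore invariant under commensurability but not under quasi-isometry. The implication (1)$\Rightarrow$(2) of Theorem \ref{main} holds for every countable group. We make no claim about the converse for groups with quasicyclic subgroups, or for groups that neither are virtually solvable nor contain a nonabelian free group.
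\end{remark}

\end{document}
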